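\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The non-real spectra of indefinite Sturm-Liouville operators]{A characterization of the non-real spectra of singular indefinite Sturm-Liouville operators with $L^p$--potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The singular indefinite Sturm-Liouville operator
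$$A=\sgn(\cdot)\bigl(-\tfrac{d^2}{dx^2}+q\bigr)$$
with a real potential $q$ can have infinitely many non-real eigenvalues. We determine all non-real spectra that occur, including the algebraic multiplicities. For $q\in L^1(\R)$ the eigenvalues $\lambda_j$ in the upper half-plane satisfy the Lieb-Thirring inequality
$$\sum_j|\lambda_j|^{1/2}\leq 4\|q_-\|_{L^1}.$$
Conversely, every sequence in the upper half-plane for which this sum is finite is the exact sequence of eigenvalues for some real potential with $\|q\|_{L^1}\leq4\sqrt2\sum_j|\lambda_j|^{1/2}$. Necessary and sufficient conditions, with two-sided estimates, are obtained for all classes $L^p(\R)$, $1\leq p\leq\infty$. They change their form at $p=3/2$.
\end{abstract}
\maketitle

\section{Introduction}

This paper answers the question which sequences of complex numbers are the non-real eigenvalues of a singular indefinite Sturm-Liouville operator
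\begin{equation*}
\begin{split}
Af&=\sgn(\cdot)\bigl(-f''+qf\bigr),\\
\dom A&=\bigl\{f\in L^2(\R): f,f'\in AC_{\rm loc}(\R),\ -f''+qf\in L^2(\R)\bigr\}.
\end{split}
\end{equation*}
Throughout, $q$ is a real function in $L^p(\R)$ for some $1\leq p\leq\infty$, and $q_-=\max\{0,-q\}$ is its negative part.

For such potentials $-\frac{d^2}{dx^2}+q$ is self-adjoint and semibounded in $L^2(\R)$, with form domain $H^1(\R)$. Consequently $A$ is self-adjoint for the indefinite inner product $[f,h]=(\sgn(\cdot)f,h)$, which does not force its spectrum to be real. The following qualitative description is known; see \cite{BP10}, \cite[Proposition~2.4]{KT09} and \cite{BST19}.

\begin{theorem}\label{known}
The non-real spectrum of $A$ is invariant under complex conjugation, and each of its points is an isolated eigenvalue of finite algebraic multiplicity.
\end{theorem}

We write $Z(q)$ for the sequence of eigenvalues of $A$ in the open upper half-plane $\C^+$, repeated according to algebraic multiplicity. Sequences may be empty, finite or infinite, and their order is irrelevant.

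The study of non-real eigenvalues of indefinite problems goes back at least to Richardson \cite{R18}. For regular problems there are finitely many of them, and a priori bounds are available; cf.\ \cite{BCPQ14,CL89,QC14}. In the singular case an enclosure for bounded potentials was found in \cite{BPT13}. For $q\in L^1(\R)$, Behrndt, Schmitz and Trunk \cite{BST18} proved that each non-real eigenvalue satisfies
\begin{equation}\label{bst}
|\lambda|\leq\|q\|_{L^1}^2\quad\text{and}\quad|\lambda|\leq(24\sqrt3+18)\|q_-\|_{L^1}^2 .
\end{equation}
Such enclosures were extended and improved in \cite{BST19,CI21,P23}. The result closest to our upper bounds is the inequality $\sum_j|\im\lambda_j|\leq C\|q\|_{L^1}^2$ of Cuenin and Ibrogimov \cite{CI21}, who allow complex potentials and also indicate $L^p$-versions. It weights each eigenvalue with its distance to $\R$ and so says little about eigenvalues near the real line. The existence results that we know of concern particular potentials. Non-real eigenvalues are counted for a special class in \cite{BKT09}, an example with a real accumulation point is constructed by inverse spectral theory in \cite{KT09}, and accumulation at zero is proved for shifted Coulomb potentials in \cite{LS16}; see \cite{B13,BSTT24} for more on accumulation. Our main result describes all possible non-real spectra.

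\begin{theorem}\label{main}
Let $Z=(\lambda_j)$ be a sequence in $\C^+$ and let $1\leq p\leq\infty$. There is a real $q\in L^p(\R)$ with $Z(q)=Z$ if and only if
\begin{align*}
&\sum_j|\lambda_j|^{p-\frac12}<\infty &&\text{in the case }1\leq p<\tfrac32,\\
&\sum_j\Bigl(|\lambda_j|+\im\lambda_j\,\log^+\frac1{|\lambda_j|}\Bigr)<\infty &&\text{in the case }p=\tfrac32,\\
&\sum_j\bigl(|\lambda_j|^{p-\frac12}+\im\lambda_j\bigr)<\infty &&\text{in the case }\tfrac32<p<\infty,\\
&\sup_j|\lambda_j|+\sum_j\im\lambda_j<\infty &&\text{in the case }p=\infty.
\end{align*}
There is a bounded real $q$ with $\lim_{|x|\to\infty}q(x)=0$ and $Z(q)=Z$ if and only if $\lambda_j\to0$ and $\sum_j\im\lambda_j<\infty$.
\end{theorem}

For finite sequences the condition $\lambda_j\to0$ is void. Thus there is no restriction on the positions or multiplicities of the eigenvalues other than summability. For instance, the sequence $(ij^{-s})_{j\geq1}$ comes from an integrable potential exactly when $s>2$, and from a bounded potential exactly when $s>1$. A single integrable potential can produce Jordan chains of unbounded length. Choosing $\lambda_j=x_j+i2^{-j}$ with suitable real $x_j$, one sees that every compact subset of $\R$ is the set of accumulation points of the non-real spectrum for some bounded potential.

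Both directions of Theorem~\ref{main} hold in a quantitative form. Put
$$R(Z)=\sup_j|\lambda_j|+\sum_j\im\lambda_j .$$
For $1\leq p<\infty$ and $\gamma=p-\frac12$ let
\begin{equation*}
\Sigma_p(Z)=\sum_j|\lambda_j|^\gamma+
\begin{cases}
0,&\gamma<1,\\
\sum_j\im\lambda_j\,\log\bigl(R(Z)/|\lambda_j|\bigr),&\gamma=1,\\
\bigl(\sum_j\im\lambda_j\bigr)^\gamma,&\gamma>1.
\end{cases}
\end{equation*}
Note that $R(Z)\leq2\Sigma_p(Z)^{1/\gamma}$, and that the first three conditions in Theorem~\ref{main} mean $\Sigma_p(Z)<\infty$. Hence Theorem~\ref{main} is a direct consequence of the next two theorems, in which $C_p$ denotes constants depending only on $p$.

\begin{theorem}\label{direct}
Let $q\in L^p(\R)$ be real and $Z=Z(q)=(\lambda_j)$. If $p=1$, then
\begin{equation}\label{lt1}
\sum_j|\lambda_j|^{1/2}\leq4\|q_-\|_{L^1}.
\end{equation}
If $1<p<\infty$, then $\Sigma_p(Z)\leq C_p\|q_-\|_{L^p}^p$. If $p=\infty$, then $R(Z)\leq32\|q_-\|_\infty$, and if in addition $q(x)\to0$ as $|x|\to\infty$, then $\lambda_j\to0$.
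\end{theorem}

\begin{theorem}\label{inverse}
Let $Z=(\lambda_j)$ be a sequence in $\C^+$ with $R(Z)<\infty$. Then there is a bounded potential $q\leq0$ with $Z(q)=Z$ which satisfies, simultaneously for all $1<p<\infty$,
\begin{equation}\label{invbounds}
\|q\|_{L^1}\leq4\sqrt2\sum_j|\lambda_j|^{1/2},\qquad
\|q\|_{L^p}^p\leq C_p\Sigma_p(Z),\qquad
\|q\|_\infty\leq C_\infty R(Z).
\end{equation}
If $\lambda_j\to0$, then $q(x)\to0$ as $|x|\to\infty$.
\end{theorem}

The first two right-hand sides in \eqref{invbounds} may be infinite. Inequality \eqref{lt1} is the indefinite counterpart of the critical Lieb-Thirring inequality \cite{HLT98,W96}, and a single term of the sum already gives the second bound in \eqref{bst}. We make no claim that the numerical constants are optimal.

Section~\ref{secdirect} contains the proof of Theorem~\ref{direct}. As in the work of Frank, Laptev, Lieb and Seiringer \cite{FLLS06} on complex potentials, we consider the span of finitely many root vectors. This space is neutral for $[\cdot,\cdot]$. It follows that $A$ acts on it as a rank one perturbation of a self-adjoint matrix which is controlled by the negative spectrum of a definite problem. The remaining norm estimate uses the cut-off function from \cite[Section~3]{BST18}. In Section~\ref{secinverse} we prove Theorem~\ref{inverse} by joining two halves of reflectionless potentials, described in Marchenko's parametrization \cite{M91}; see also \cite{HMM21,HMR16}. The main step is the choice of the poles of their Weyl functions. We obtain them from a fixed point argument and show that their counting function differs by a bounded amount from the sum of the harmonic measures of the prescribed eigenvalues.

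\section{Proof of Theorem \ref{direct}}\label{secdirect}

The eigenvalues of $A$ will be compared with those of two definite operators. Let $\varrho\geq0$ be the smallest number such that
\begin{equation}\label{rho}
2\int_\R q_-|f|^2\dd x\leq\|f'\|_{L^2}^2+\varrho\|f\|_{L^2}^2,\qquad f\in H^1(\R),
\end{equation}
so that $-\varrho$ is the bottom of the spectrum of $-\frac{d^2}{dx^2}-2q_-$. Let $H$ be the orthogonal sum of the Neumann realizations of $-\frac{d^2}{dx^2}-q_-$ on $\R^+$ and $\R^-$, and let $-E_1\leq-E_2\leq\dots\leq0$ be its min-max values. If $p<\infty$, or if $q$ vanishes at infinity, the essential spectrum of $H$ is $[0,\infty)$. Then $E_j\to0$, and the non-zero $-E_j$ are the negative eigenvalues of $H$.

We use the Lieb-Thirring inequality: for $1\leq p<\infty$, $\gamma=p-\frac12$ and $0\leq V\in L^p(\R)$, the negative eigenvalues $e_j$ of $-\frac{d^2}{dx^2}-V$ in $L^2(\R)$ satisfy $\sum_j|e_j|^\gamma\leq L_\gamma\|V\|_{L^p}^p$ with a finite constant $L_\gamma$ \cite{LT76,W96}, and $L_{1/2}=\frac12$ \cite{HLT98}. We apply it to $2q_-$ and to the even extensions of the two halves of $q_-$. Since Neumann eigenfunctions extend to even eigenfunctions, we get
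\begin{equation}\label{ltdef}
\varrho^\gamma\leq2^pL_\gamma\|q_-\|_{L^p}^p\quad\text{and}\quad\sum_jE_j^\gamma\leq2L_\gamma\|q_-\|_{L^p}^p .
\end{equation}
For $p=\infty$ it is clear that $\varrho\leq2\|q_-\|_\infty$. Below, $s_1(\cdot)\geq s_2(\cdot)\geq\dots$ denote singular values.

\begin{lemma}\label{matrix}
Let $\mathcal L\subset\dom A$ be an $A$-invariant subspace of finite dimension $N\geq1$, equipped with the inner product of $L^2(\R)$, and assume that $\Lambda=A|_{\mathcal L}$ has its spectrum in $\C^+$. Then there is a self-adjoint operator $S$ in $\mathcal L$ such that
\begin{itemize}
\item[{\rm (a)}] $\Lambda-S$ has rank at most one;
\item[{\rm (b)}] $s_j(S)\leq E_j$ for $j=1,\dots,N$;
\item[{\rm (c)}] $\|S\|\leq2\varrho$ and $\|\Lambda\|\leq7\varrho$.
\end{itemize}
\end{lemma}

\begin{proof}
Define $G$ in $\mathcal L$ by $(Gf,h)=[f,h]$. Then $G\Lambda=\Lambda^*G$. The spectra of $\Lambda$ and $\Lambda^*$ are disjoint, and hence $G=0$. With
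$$\mathfrak t_\pm[f,h]=\int_{\R^\pm}\bigl(f'\overline{h'}+qf\overline h\bigr)\dd x$$
we therefore have, for all $f,h\in\mathcal L$,
\begin{equation}\label{neutral}
\int_{\R^+}f\overline h\dd x=\int_{\R^-}f\overline h\dd x=\tfrac12(f,h),\qquad
\mathfrak t_+[f,h]+\mathfrak t_-[f,h]=[\Lambda f,h]=0 .
\end{equation}
Define the self-adjoint operator $S$ by $(Sf,h)=2\mathfrak t_+[f,h]=-2\mathfrak t_-[f,h]$. Integration by parts gives
$$(\Lambda f,h)=2\int_0^\infty(-f''+qf)\overline h\dd x=(Sf,h)+2f'(0)\overline{h(0)} .$$
There is no contribution from infinity because $f'\overline h$ is integrable. This proves (a).

For (b) we may assume $s_j(S)>0$. Choose $j$ orthonormal eigenvectors of $S$ whose eigenvalues have modulus at least $s_j(S)$. Let $\mathcal L'$ be the span of those with negative eigenvalues and $\mathcal L''$ the span of the others. By \eqref{neutral}, the functions
$$u=\mathbf 1_{\R^+}f+\mathbf 1_{\R^-}h,\qquad f\in\mathcal L',\ h\in\mathcal L'',$$
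satisfy $\|u\|_{L^2}^2=\frac12(\|f\|_{L^2}^2+\|h\|_{L^2}^2)$. In particular they form a $j$-dimensional subspace of the form domain of $H$. The value of the form of $H$ at $u$ is at most
$$\mathfrak t_+[f,f]+\mathfrak t_-[h,h]=\tfrac12(Sf,f)-\tfrac12(Sh,h)\leq-s_j(S)\|u\|_{L^2}^2,$$
and (b) follows from the min-max principle.

Let $f\in\mathcal L$. By \eqref{neutral} we have $\|f'\|_{L^2}^2\leq\int q_-|f|^2\dd x$. Together with \eqref{rho} and the inequality $\|f\|_\infty^2\leq\|f\|_{L^2}\|f'\|_{L^2}$ this yields
\begin{equation}\label{apriori}
\|f'\|_{L^2}^2\leq\int_\R q_-|f|^2\dd x\leq\varrho\|f\|_{L^2}^2,\qquad\|f\|_\infty^2\leq\sqrt\varrho\,\|f\|_{L^2}^2 .
\end{equation}
Thus $\varrho>0$ and $\pm(Sf,f)=2\mathfrak t_\pm[f,f]\geq-2\varrho\|f\|_{L^2}^2$, that is, $\|S\|\leq2\varrho$. From $|q|=q+2q_-$ we also obtain
\begin{equation}\label{absform}
\int_\R\bigl(|f'|^2+|q||f|^2\bigr)\dd x=2\int_\R q_-|f|^2\dd x\leq2\varrho\|f\|_{L^2}^2 .
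\end{equation}
Now let $h=\Lambda f\in\mathcal L$, $\delta=(4\sqrt\varrho)^{-1}$ and $g(x)=\sgn(x)\min\{1,|x|/\delta\}$. Testing the equation $-f''+qf=\sgn(\cdot)h$ with $gh$ gives
$$\int_\R|g||h|^2\dd x=\int_\R g\bigl(f'\overline{h'}+qf\overline h\bigr)\dd x+\int_\R g'f'\overline h\dd x .$$
By \eqref{apriori} the left-hand side is at least $\|h\|_{L^2}^2-\delta\|h\|_\infty^2\geq\frac34\|h\|_{L^2}^2$. By the Cauchy-Schwarz inequality and \eqref{absform}, the first integral on the right has modulus at most $2\varrho\|f\|_{L^2}\|h\|_{L^2}$. The second has modulus at most
$$\sqrt{2/\delta}\,\|f'\|_{L^2}\|h\|_\infty\leq\sqrt8\,\varrho\|f\|_{L^2}\|h\|_{L^2}.$$
Hence $\|\Lambda\|\leq\frac43(2+\sqrt8)\varrho\leq7\varrho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{direct}]
Let $\lambda_1,\dots,\lambda_N$ be any $N$ terms of $Z$. The span of suitable root vectors is a subspace $\mathcal L$ as in Lemma~\ref{matrix} for which $\Lambda$ has exactly these eigenvalues. By the lemma,
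\begin{equation}\label{sing}
s_1(\Lambda)\leq7\varrho\quad\text{and}\quad s_{j+1}(\Lambda)\leq s_j(S)\leq E_j,\quad 1\leq j<N.
\end{equation}
Weyl's inequality $\sum_j|\lambda_j|^\gamma\leq\sum_js_j(\Lambda)^\gamma$, valid for every $\gamma>0$ (see \cite[Chapter~II, \S3]{GK69}), gives
\begin{equation}\label{powers}
\sum_{j=1}^N|\lambda_j|^\gamma\leq(7\varrho)^\gamma+\sum_jE_j^\gamma .
\end{equation}
Since $\Lambda-S$ has rank at most one and norm at most $9\varrho$, we also have
\begin{equation}\label{imsum}
\sum_{j=1}^N\im\lambda_j=\im\tr(\Lambda-S)\leq9\varrho .
\end{equation}
The right-hand sides do not depend on the chosen terms. So \eqref{powers} and \eqref{imsum} hold for the whole sequence, and $R(Z)\leq16\varrho$. In view of \eqref{ltdef} this proves \eqref{lt1}, with the constant $\sqrt7+1<4$, and the bound for $\Sigma_p(Z)$ when $p\neq\frac32$. It also proves the bound for $p=\infty$.

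Let $p=\frac32$. For $r>0$ the rank one structure implies
$$|\det(\Lambda+ir)|=|\det(S+ir)|\,\bigl|1+\tr\bigl((S+ir)^{-1}(\Lambda-S)\bigr)\bigr|\leq|\det(S+ir)|\Bigl(1+\frac{9\varrho}r\Bigr),$$
and therefore
$$\sum_{j=1}^N\log\Bigl(1+\frac{2\im\lambda_j}r+\frac{|\lambda_j|^2}{r^2}\Bigr)\leq2\log\Bigl(1+\frac{9\varrho}r\Bigr)+\sum_j\log\Bigl(1+\frac{E_j^2}{r^2}\Bigr).$$
Each term on the left is positive, and it is at least $\im\lambda_j/r$ for $r\geq|\lambda_j|$, because $\log(1+2x)\geq x$ on $[0,1]$. We integrate over $0<r<16\varrho$ and use $\int_0^\infty\log(1+r^{-2})\dd r=\pi$. This gives
$$\sum_{j=1}^N\im\lambda_j\,\log\frac{16\varrho}{|\lambda_j|}\leq C\varrho+\pi\sum_jE_j$$
with an absolute constant $C$. Since $R(Z)\leq16\varrho$, the bound for $\Sigma_{3/2}(Z)$ follows from \eqref{ltdef} and \eqref{powers}.

Finally, let $q$ be bounded and vanish at infinity. If infinitely many terms of $Z$ had modulus at least $\varepsilon>0$, then \eqref{sing} would give $\varepsilon^N\leq|\det\Lambda|\leq7\varrho E_1\cdots E_{N-1}$ for every $N$. This is impossible since $E_j\to0$.
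\end{proof}

\section{Proof of Theorem \ref{inverse}}\label{secinverse}

The construction rests on three lemmas. The first identifies $Z(q)$ with the zeros of a Wronskian, the second supplies potentials for which this Wronskian is a rational function of $\sqrt\lambda$, and the third produces such a rational function with prescribed zeros.

Let $q$ be bounded, so that $\dom A=H^2(\R)$. Let $\mathcal D$ be the space of functions in $H^2(\R\setminus\{0\})$ which are continuous at zero, and let $\ell f=\sgn(\cdot)(-f''+qf)$, computed on each half-line separately. The restriction $A_D$ of $\ell$ to $\{f\in\mathcal D:f(0)=0\}$ is self-adjoint in $L^2(\R)$. Hence for $\lambda\in\C^+$ there is exactly one $f_\lambda\in\mathcal D$ with $\ell f_\lambda=\lambda f_\lambda$ and $f_\lambda(0)=1$. We set
$$W_q(\lambda)=f_\lambda'(0-)-f_\lambda'(0+).$$
The following facts are standard (cf.\ \cite{K10,KT09}); we include the short proof.

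\begin{lemma}\label{wronskian}
For bounded real $q$ the function $W_q$ is holomorphic in $\C^+$ and not identically zero, and $Z(q)$ is the sequence of its zeros, repeated according to their orders. If $q_n$ are uniformly bounded real potentials with $q_n\to q$ almost everywhere, then $W_{q_n}\to W_q$ locally uniformly in $\C^+$.
\end{lemma}

\begin{proof}
Fix a real $\chi\in C_c^\infty(\R)$ which equals one near zero. Then
\begin{equation}\label{Wformula}
f_\lambda=\chi-(A_D-\lambda)^{-1}(\ell-\lambda)\chi,\qquad
W_q(\lambda)=\int_\R\sgn(\cdot)f_\lambda\,(\ell-\lambda)\chi\dd x,
\end{equation}
where the second formula follows by integrating by parts on both half-lines. So $\lambda\mapsto f_\lambda\in\mathcal D$ and $W_q$ are holomorphic.

Expand $f_\lambda=\sum_{n\geq0}(\lambda-\mu)^nu_n$ at $\mu\in\C^+$. The kernel of $\ell-\mu$ in $\mathcal D$ is spanned by $u_0$, and $(\ell-\mu)u_n=u_{n-1}$ for $n\geq1$. Thus eigenvalues of $A$ in $\C^+$ are geometrically simple, and the Jordan chains of length $r$ of $\ell$ in $\mathcal D$ at $\mu$ are given by $y_n=\sum_{m\leq n}c_mu_{n-m}$, $0\leq n<r$, with $c_0\neq0$. Such a chain lies in $\dom A$ if and only if $u_0',\dots,u_{r-1}'$ have no jump at zero, that is, if and only if $W_q$ vanishes at $\mu$ to order at least $r$. This identifies $Z(q)$, and $W_q\not\equiv0$ by Theorem~\ref{known}.

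The operators $A_D$ associated with $q_n$ converge strongly on their common domain. Their resolvents are bounded by $1/\im\lambda$ and hence converge strongly as well. By \eqref{Wformula} the functions $W_{q_n}$ are locally uniformly bounded and converge pointwise to $W_q$. Vitali's theorem completes the proof.
\end{proof}

The potentials in the next lemma are multi-soliton potentials restricted to a half-line, and the formula in (a) is the finite case of Marchenko's parametrization \cite{HMR16,M91}. We construct them from a matrix differential equation, which also gives the required estimates.

\begin{lemma}\label{soliton}
Let $t_1,\dots,t_n\in\R\setminus\{0\}$ and $\sigma_1,\dots,\sigma_n>0$. Put $B_0=\operatorname{diag}(t_l)$ and $v_0=(\sqrt{\sigma_l})\in\R^n$, and let $\kappa_1\geq\dots\geq\kappa_n>0$ be the eigenvalues of $K=(B_0^2+v_0v_0^\top)^{1/2}$. Then there is a smooth function $V\geq0$ on $[0,\infty)$ with the following properties.
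\begin{itemize}
\item[{\rm (a)}] For non-real $\kappa$ with $\re\kappa>0$ the equation $-\psi''-V\psi=-\kappa^2\psi$ has a solution $\psi\in L^2(\R^+)$ with
$$\psi(0)=1,\qquad-\psi'(0)=\kappa+\sum_{l=1}^n\frac{\sigma_l}{t_l-\kappa}.$$
\item[{\rm (b)}] $V\leq2\kappa_1^2$ and $|V'|\leq4\kappa_1^3$.
\item[{\rm (c)}] $\int_0^\infty V\dd x\leq\sum_l\bigl(4\max\{t_l,0\}+\sigma_l/|t_l|\bigr)$.
\item[{\rm (d)}] $\int_0^\infty\varphi(V)\dd x\leq2\sum_j\varphi(2\kappa_j^2)/\kappa_j$ for every convex $\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the system
$$B'=-vv^\top,\qquad v'=Bv,\qquad B(0)=B_0,\quad v(0)=v_0,$$
for a real symmetric matrix $B$ and a vector $v\in\R^n$. The derivative of $B^2+vv^\top$ vanishes, so
\begin{equation}\label{conserved}
B^2+vv^\top=K^2 .
\end{equation}
In particular $\|B\|\leq\kappa_1$ and $|v|\leq\kappa_1$, and the solution exists for all $x$. Set $V=2|v|^2$. Then $V'=4v^\top Bv$, and (b) follows.

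For a unit vector $e\in\R^n$ we have $|Be|\leq|Ke|$ by \eqref{conserved}, and $(e^\top Be)'=-(e^\top v)^2$. Hence
\begin{equation}\label{direction}
\int_0^\infty(e^\top v)^2\dd x\leq e^\top B_0e+|Ke|\leq2|Ke| .
\end{equation}
For the $l$-th coordinate vector the middle expression equals
$$t_l+\sqrt{t_l^2+\sigma_l}\leq2\max\{t_l,0\}+\frac{\sigma_l}{2|t_l|}.$$
Summation over $l$ gives (c).

Let $e_j$ be orthonormal eigenvectors of $K$ for the eigenvalues $\kappa_j$, and let $c_j=(e_j^\top v)^2/\kappa_j^2$. Since $vv^\top\leq K^2$, we have $\sum_jc_j=|K^{-1}v|^2\leq1$. As $V=\sum_j2\kappa_j^2c_j$, convexity gives $\varphi(V)\leq\sum_j\varphi(2\kappa_j^2)c_j$. By \eqref{direction}, $\int_0^\infty c_j\dd x\leq2/\kappa_j$, and (d) follows.

Finally, the function $\Gamma=v^\top(B-\kappa)^{-1}v$ satisfies
$$\Gamma'=2v^\top B(B-\kappa)^{-1}v+\Gamma^2=V+2\kappa\Gamma+\Gamma^2 .$$
It is integrable, since $|\Gamma|\leq|v|^2/|\im\kappa|$. Therefore $\psi(x)=\exp\bigl(-\kappa x-\int_0^x\Gamma(y)\dd y\bigr)$ belongs to $L^2(\R^+)$. We have $\psi''/\psi=(\kappa+\Gamma)^2-\Gamma'=\kappa^2-V$ and $-\psi'(0)=\kappa+\Gamma(0)$, which is (a).
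\end{proof}

Let $Q$ be the open first quadrant, and let $\sqrt\lambda\in\overline Q$ for $\lambda\in\overline{\C^+}$. For a sequence $Z=(\lambda_j)$ in $\C^+$ and $t\geq0$ we consider the sums of harmonic measures
\begin{equation}\label{omega}
\omega_1(t)=\sum_j\frac1\pi\int_{t^2}^\infty\frac{\im\lambda_j}{|u-\lambda_j|^2}\dd u,\qquad
\omega_2(t)=\sum_j\frac1\pi\int_{-\infty}^{-t^2}\frac{\im\lambda_j}{|u-\lambda_j|^2}\dd u .
\end{equation}
In what follows $\nu\in\{1,2\}$ and $\nu'=3-\nu$. The next lemma is the core of the construction. It is essential that its bounds do not depend on $N$.

\begin{lemma}\label{rational}
Let $Z=(\lambda_1,\dots,\lambda_N)$, $N\geq1$, be a sequence in $\C^+$ with $R(Z)\leq1$ and $\lambda_1\cdots\lambda_N\in\R$. Put $k_j=\sqrt{\lambda_j}$ and $a=300$. Then there are integers $n_1,n_2\geq1$ and numbers
$$3>t_{\nu,1}>\dots>t_{\nu,n_\nu}>0,\qquad\sigma_{\nu,1},\dots,\sigma_{\nu,n_\nu}>0,\qquad\sigma_0>0$$
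with the following properties.
\begin{itemize}
\item[{\rm (a)}] The zeros in $Q$ of the function
\begin{equation}\label{partial}
M(k)=(1-i)k-\frac{\sigma_0}{a+k}+\sum_{l=1}^{n_1}\frac{\sigma_{1,l}}{t_{1,l}-k}+\sum_{l=1}^{n_2}\frac{\sigma_{2,l}}{t_{2,l}+ik},
\end{equation}
repeated according to their orders, are exactly $k_1,\dots,k_N$.
\item[{\rm (b)}] $\#\{l:t_{\nu,l}>t\}\leq\omega_\nu(t)+1$ for all $t>0$.
\item[{\rm (c)}] $\sum_{\nu,l}\sigma_{\nu,l}/t_{\nu,l}=\sigma_0/a\leq9$.
\item[{\rm (d)}] $\sum_{\nu,l}t_{\nu,l}+\sigma_0/(2a)\leq\sqrt2\sum_j|k_j|$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1. Harmonic measure and phases.}
The functions $\omega_\nu$ are positive, continuous and decreasing. We have $\omega_2(0)=\frac1\pi\sum_j\arg\lambda_j$ and $\omega_1(0)=N-\omega_2(0)$. As the product of the $\lambda_j$ is real, $n_\nu:=\omega_\nu(0)$ are positive integers with $n_1+n_2=N$. Since $R(Z)\leq1$, we have $|u-\lambda_j|\geq\frac34|u|$ for $|u|\geq4$, and thus
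\begin{equation}\label{tail}
\omega_\nu(t)\leq t^{-2},\qquad t\geq2 .
\end{equation}

We use principal values of $\log$ and $\arg$. For $k\notin\overline Q$ the function $\lambda\mapsto\log(1-\sqrt\lambda/k)$ is holomorphic in $\C^+$, continuous on $\overline{\C^+}$ and of logarithmic growth. Hence it is the Poisson integral of its boundary values. Evaluating at $\lambda_j$, summing and integrating by parts we find
\begin{equation}\label{balayage}
\sum_j\log\Bigl(1-\frac{k_j}k\Bigr)=\int_0^\infty\frac{\omega_1(s)}{s-k}\dd s+\int_0^\infty\frac{\omega_2(s)}{s+ik}\dd s,\qquad k\notin\overline Q .
\end{equation}
For $t>0$ put
$$\alpha_1(t)=-\sum_j\arg\Bigl(1-\frac{k_j}t\Bigr),\qquad\alpha_2(t)=\sum_j\arg\Bigl(1-\frac{k_j}{it}\Bigr).$$
Take imaginary parts in \eqref{balayage} with $k=t-i\varepsilon$ and with $k=it-\varepsilon$, and let $\varepsilon\downarrow0$. This gives
\begin{equation}\label{alpha}
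\alpha_\nu(t)=\pi\omega_\nu(t)+\int_0^\infty\frac{t\,\omega_{\nu'}(s)}{t^2+s^2}\dd s .
\end{equation}
In particular $\alpha_\nu(0+)=\pi n_\nu+\frac\pi2n_{\nu'}$ and $\alpha_\nu(\infty)=0$. So we can fix $\delta\in(0,1)$ with
\begin{equation}\label{delta}
\alpha_\nu(\delta)>\pi n_\nu+\frac\pi2n_{\nu'}-\frac\pi8,\qquad\alpha_\nu(1/\delta)<\frac\pi2,\qquad\nu=1,2 .
\end{equation}

\emph{Step 2. Choice of the poles.}
Let $\mathcal C\subset\R^N\times\C\cong\R^{N+2}$ be the compact convex set of all points $\xi=((t_{\nu,l}),w)$ with
$$1/\delta\geq t_{\nu,1}\geq\dots\geq t_{\nu,n_\nu}\geq\delta\quad(\nu=1,2),\qquad|w|\leq6 .$$
For $\xi\in\mathcal C$ and $t>0$ define
$$h(k)=1-\frac w{k+a},\qquad\eta_1(t)=-\arg h(t),\qquad\eta_2(t)=\arg h(it),$$
and
$$\Phi_\nu(t)=\alpha_\nu(t)-\sum_{m=1}^{n_{\nu'}}\arctan\frac{t_{\nu',m}}t+\eta_\nu(t).$$
We have $|\eta_\nu|\leq\arcsin\frac1{50}\leq\frac\pi{100}$. Hence \eqref{delta} shows that, for every $\xi\in\mathcal C$,
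\begin{equation}\label{ends}
\Phi_\nu(\delta)>\pi\bigl(n_\nu-\tfrac14\bigr)\quad\text{and}\quad\Phi_\nu(1/\delta)<\tfrac34\pi .
\end{equation}
Let $X$ be the continuous vector field on $\mathcal C$ with components
$$X_{\nu,l}=\Phi_\nu(t_{\nu,l})-\pi\bigl(l-\tfrac14\bigr),\qquad X_w=\widehat w-w,$$
where
$$\widehat w=\sum_lt_{1,l}+i\sum_lt_{2,l}-\sum_jk_j .$$
We show that $X$ has a zero. Let $\Pi$ be the nearest point projection onto $\mathcal C$. By Brouwer's theorem the map $\xi\mapsto\Pi(\xi+X(\xi))$ has a fixed point $\xi$, which we keep from now on. It satisfies the variational inequality (cf.\ \cite{HS66})
\begin{equation}\label{vi}
\langle X(\xi),\zeta-\xi\rangle\leq0\quad\text{for all }\zeta\in\mathcal C .
\end{equation}

Consider a maximal block of equal coordinates $t_{\nu,l}=\dots=t_{\nu,m}=t$, where $l\leq m$. If $t<1/\delta$, then $t_{\nu,l}$ can be increased within $\mathcal C$, and \eqref{vi} gives $X_{\nu,l}\leq0$. If $t=1/\delta$, the same inequality follows from \eqref{ends}. Likewise $X_{\nu,m}\geq0$, by \eqref{vi} if $t>\delta$ and by \eqref{ends} if $t=\delta$. On the other hand $X_{\nu,l}-X_{\nu,m}=\pi(m-l)$. It follows that $m=l$ and $X_{\nu,l}=0$. Thus the $t_{\nu,l}$ are strictly decreasing in $l$, and
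\begin{equation}\label{phase}
\Phi_\nu(t_{\nu,l})=\pi\bigl(l-\tfrac14\bigr),\qquad l=1,\dots,n_\nu .
\end{equation}
The equation $X_w=0$ will follow from the next step.

\emph{Step 3. Distribution of the poles.}
Define
$$d_\nu(t)=\omega_\nu(t)-\#\{l:t_{\nu,l}>t\},\qquad D_\pm=\max_\nu\,\sup_{t\geq0}\bigl(\pm d_\nu(t)\bigr).$$
The numbers $D_\pm$ are finite and non-negative. Since $\arctan(r/t)=\int_0^rt(t^2+s^2)^{-1}\dd s$, formula \eqref{alpha} turns into
$$\Phi_\nu(t)=\pi\omega_\nu(t)+\int_0^\infty\frac{t\,d_{\nu'}(s)}{t^2+s^2}\dd s+\eta_\nu(t).$$
The kernel in this integral has total mass $\pi/2$. Therefore \eqref{phase} implies
\begin{equation}\label{twosided}
-\frac14-\frac{D_+}2-\frac1{100}\leq\omega_\nu(t_{\nu,l})-l\leq-\frac14+\frac{D_-}2+\frac1{100}.
\end{equation}
The function $d_\nu$ vanishes at $0$ and at $\infty$, and it decreases between its jumps. At $t_{\nu,l}$ it jumps from $\omega_\nu(t_{\nu,l})-l$ to $\omega_\nu(t_{\nu,l})-l+1$. So \eqref{twosided} gives
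$$D_+\leq0.76+\tfrac12D_-\quad\text{and}\quad D_-\leq0.26+\tfrac12D_+,$$
and consequently
$$D_-\leq0.86\quad\text{and}\quad D_+\leq1.2 .$$
This proves (b). Moreover $\omega_\nu(t_{\nu,1})\geq1-D_->\frac19$, so that $t_{\nu,1}<3$ by \eqref{tail}. Using \eqref{tail} once more we get
\begin{equation}\label{dl1}
\int_0^\infty|d_\nu(s)|\dd s\leq3\cdot1.2+\tfrac13<4 .
\end{equation}

Now let
$$G(k)=\frac{\prod_j(1-k_j/k)}{\prod_l(1-t_{1,l}/k)\prod_l(1-it_{2,l}/k)} .$$
By \eqref{balayage},
\begin{equation}\label{Gexp}
G(k)=\exp\left(\int_0^\infty\frac{d_1(s)}{s-k}\dd s+\int_0^\infty\frac{d_2(s)}{s+ik}\dd s\right),\qquad k\notin\overline Q .
\end{equation}
At infinity $G(k)=1+\widehat w/k+O(k^{-2})$. Letting $k\to-\infty$ in \eqref{Gexp} we find
$$\widehat w=-\int_0^\infty d_1(s)\dd s-i\int_0^\infty d_2(s)\dd s,$$
and hence $|\widehat w|<4\sqrt2<6$. We may therefore take for $\zeta$ in \eqref{vi} the point obtained from $\xi$ by replacing $w$ with $\widehat w$. This gives $|\widehat w-w|^2\leq0$, that is, $w=\widehat w$. From \eqref{dl1} and \eqref{Gexp} we also get
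\begin{equation}\label{Ga}
\bigl|G(-a)^{\pm1}-1\bigr|\leq e^{8/a}-1<0.03 .
\end{equation}

\emph{Step 4. The function $M$.}
Define
$$M(k)=(1-i)\,k\,h(k)\,G(k).$$
Since $n_1+n_2=N$, the function $G$ is regular at zero, and so $M(0)=0$. The factor $h$ has no zeros or poles in $\overline Q$. Hence the zeros of $M$ in $Q$ are exactly $k_1,\dots,k_N$, and $M$ has simple poles at $t_{1,l}$ and $it_{2,l}$. Its only other possible finite pole is a simple one at $-a$. From $w=\widehat w$ we obtain $M(k)=(1-i)k+O(1/k)$ at infinity. Thus $M$ has the form \eqref{partial} with complex coefficients $\sigma_0$ and $\sigma_{\nu,l}\neq0$. It remains to prove their positivity and the bounds (c) and (d).

If $t$ is slightly larger than $t_{\nu,l}$, exactly $l-1$ of the factors $1-t_{\nu,m}/t$ are negative. Adding the arguments of the other factors we obtain, for $\nu=1$ and $\nu=2$ respectively,
$$\frac{M(t)}{|M(t)|}=(-1)^{l-1}e^{-i(\pi/4+\Phi_1(t))},\qquad\frac{M(it)}{|M(it)|}=(-1)^{l-1}e^{i(\pi/4+\Phi_2(t))}.$$
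By \eqref{phase} both expressions tend to $-1$ as $t\downarrow t_{\nu,l}$. In both cases the singular term of \eqref{partial} is $\sigma_{\nu,l}/(t_{\nu,l}-t)$, and we conclude that $\sigma_{\nu,l}>0$. The identity $M(0)=0$ now reads
$$\frac{\sigma_0}a=\sum_{\nu,l}\frac{\sigma_{\nu,l}}{t_{\nu,l}},$$
so $\sigma_0>0$ as well. Computing the residue of $M$ at $-a$ gives
$$\frac{\sigma_0}a=-(1-i)\,w\,G(-a).$$
By \eqref{Ga} this is at most $6\sqrt2\cdot1.03<9$, which proves (c). The same formula and \eqref{Ga} show that
$$\sum_{\nu,l}t_{\nu,l}-\sum_j(\re k_j+\im k_j)=\re\bigl((1-i)w\bigr)=-\frac{\sigma_0}a\re\frac1{G(-a)}\leq-\frac{\sigma_0}{2a},$$
and (d) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inverse}]
If $Z$ is empty we take $q=0$, for which $W_q(\lambda)=(1-i)\sqrt\lambda$ has no zeros. Let $Z$ be non-empty. Replacing $q$ by $cq(\sqrt c\,\cdot)$ with $c>0$ multiplies $Z(q)$ by $c$ and leaves the inequalities \eqref{invbounds} invariant. So we may assume $R(Z)=\frac12$. Let $\omega=\omega_1+\omega_2$ be formed with $Z$ as in \eqref{omega}; this function may take the value $\infty$.

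\emph{Step 1. Finitely many eigenvalues.}
Let $Z_N$ consist of the first $N$ terms of $Z$, or of all terms if there are fewer. If their product is not real, we add one point $\mu_N\in\C^+$ with $|\mu_N|=1/(4N)$ whose argument makes the product real. Then $R(Z_N)\leq1$, and Lemma~\ref{rational} applies to $Z_N$.

Let $V_1$ be the function from Lemma~\ref{soliton} for the pairs $(t_{1,l},\sigma_{1,l})$ together with the pair $(-a,\sigma_0)$. Let $V_2$ be the function for the pairs $(t_{2,l},\sigma_{2,l})$. Define
$$q_N(x)=\begin{cases}-V_1(-x),&x<0,\\-V_2(x),&x>0.\end{cases}$$
For $k\in Q$ we use Lemma~\ref{soliton}~(a) with $\kappa=k$ on the left half-line and with $\kappa=-ik$ on the right half-line. This gives $W_{q_N}(k^2)=M(k)$. Hence the zeros of $W_{q_N}$ in $\C^+$ are exactly the terms of $Z_N$.

Lemma~\ref{soliton}~(c) and Lemma~\ref{rational}~(c),~(d) yield
\begin{equation}\label{L1N}
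\|q_N\|_{L^1}\leq4\sum_{\nu,l}t_{\nu,l}+\frac{2\sigma_0}a\leq4\sqrt2\sum_{\lambda\in Z_N}|\lambda|^{1/2}.
\end{equation}
Let $(\kappa_j)$ now denote the joint list of the eigenvalues of the two matrices $K$ belonging to $V_1$ and $V_2$. By Lemma~\ref{rational}~(c) we have $\sigma_0\leq9a$ and $\sum_{\nu,l}\sigma_{\nu,l}\leq27$. Therefore
\begin{equation}\label{top}
\kappa_j\leq(a^2+9a+27)^{1/2}<b:=305 .
\end{equation}
Each matrix $K^2$ is a rank one perturbation of the corresponding $B_0^2$. Taking the pair $(-a,\sigma_0)$ into account, we obtain from Lemma~\ref{rational}~(b)
\begin{equation}\label{count}
\#\{j:\kappa_j>t\}\leq\#\{(\nu,l):t_{\nu,l}>t\}+3\leq\omega(t)+6,\qquad t>0 .
\end{equation}
Here we used that $\mu_N$ contributes at most one to the sum of the harmonic measures.

\emph{Step 2. Passage to the limit.}
By \eqref{top} and Lemma~\ref{soliton}~(b), the $q_N$ are uniformly bounded and uniformly Lipschitz on each half-line. So a subsequence converges pointwise on $\R\setminus\{0\}$ to a function $q$ with $-2b^2\leq q\leq0$ which is Lipschitz on each half-line. By Lemma~\ref{wronskian}, $W_{q_N}\to W_q\not\equiv0$ locally uniformly along this subsequence. Since $\sum_j\im\lambda_j<\infty$ and $\mu_N\to0$, the sequences $Z_N$ and $Z$ agree on any given compact subset of $\C^+$ for large $N$. Hurwitz's theorem and Lemma~\ref{wronskian} now give
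$$Z(q)=Z,$$
including multiplicities. The last bound in \eqref{invbounds} holds with $C_\infty=4b^2$, and the first one follows from \eqref{L1N} and Fatou's lemma.

\emph{Step 3. The $L^p$-norms and the behaviour at infinity.}
Let $1<p<\infty$ and $\gamma=p-\frac12$. By Lemma~\ref{soliton}~(d), \eqref{top} and \eqref{count},
$$\|q_N\|_{L^p}^p\leq2^{p+1}\sum_j\kappa_j^{2\gamma}\leq2^{p+1}\int_0^b2\gamma t^{2\gamma-1}\bigl(\omega(t)+6\bigr)\dd t .$$
Fatou's lemma and Fubini's theorem give
\begin{equation}\label{Lp}
\|q\|_{L^p}^p\leq2^{p+1}\Bigl(6b^{2\gamma}+\sum_jI(\lambda_j)\Bigr),\qquad
I(\lambda)=\frac1\pi\int_\R\frac{\min\{|u|,b^2\}^\gamma\,\im\lambda}{|u-\lambda|^2}\dd u .
\end{equation}
For $|\lambda|\leq\frac12$ we split the integral at $|u|=2|\lambda|$ and obtain
$$I(\lambda)\leq(2|\lambda|)^\gamma+\frac8\pi\im\lambda\int_{2|\lambda|}^\infty\frac{\min\{u,b^2\}^\gamma}{u^2}\dd u .$$
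The last integral is at most $C_p|\lambda|^{\gamma-1}$ if $\gamma<1$, at most $C_p+\log\frac1{2|\lambda|}$ if $\gamma=1$, and at most $C_p$ if $\gamma>1$. As $R(Z)=\frac12$, it follows in all three cases that
$$\sum_jI(\lambda_j)\leq C_p\bigl(\Sigma_p(Z)+1\bigr).$$
Since $\Sigma_p(Z)\geq(R(Z)/2)^\gamma=4^{-\gamma}$, inequality \eqref{Lp} yields the second bound in \eqref{invbounds}.

Finally, suppose that $\lambda_j\to0$. Together with $\sum_j\im\lambda_j<\infty$ this implies $\omega(t)<\infty$ for every $t>0$. For $\varepsilon>0$ we apply Lemma~\ref{soliton}~(d) with $\varphi(s)=\max\{s-\varepsilon,0\}$. By \eqref{top}, \eqref{count} and Fatou's lemma,
$$\int_\R\max\{|q|-\varepsilon,0\}\dd x\leq4b\Bigl(\omega\bigl(\sqrt{\varepsilon/2}\bigr)+6\Bigr)<\infty .$$
The integrand is Lipschitz on both half-lines and therefore tends to zero at $\pm\infty$. Since $\varepsilon$ is arbitrary, $q(x)\to0$ as $|x|\to\infty$.
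\end{proof}

\end{document}
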